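# An Exact Criterion for the Encodability of Reversible Process Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a reversible concurrent computation, any step can be undone once its consequences have been undone. We determine when this behaviour can be compiled into a forward-only calculus without adding causal dependencies. Our sources are the reversible extensions of calculi given by local rules, including CCSK with recursion. We prove that a process has an encoding in the π-calculus, correct up to weak history-preserving bisimilarity, if and only if no visible undo step is ever in conflict with two independent steps. The impossibility half assumes nothing about the form of the encoding. The other half implies that every closed reversible system can be encoded in the choice-free asynchronous π-calculus with matching. We also identify the price. A nine-state CCSK process forces every such encoding to loop and to accumulate unboundedly many live threads. Avoiding loops for forks of width $f$ requires joins of arity exactly $2f$. Finally, some recursive process has an encoding in the π-calculus but none in CCS.

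## 1 Introduction

Reversible execution is used in debugging, in fault recovery and in models of biochemical systems. Its concurrent form is *causal-consistent* reversibility [2]: independent steps can be undone in any order, and undoing one does not disturb the others. It has been added to CCS [2, 17], to the higher-order π-calculus [9] and, by a uniform construction, to a large class of reduction systems [6].

This raises a basic question: *which reversible systems can be programmed in an ordinary, forward-only calculus?*

Lanese, Mezzina, Phillips, Ulidowski and Yuen [8] study this question for CCSK. They encode processes with only top-level parallel composition into the π-calculus up to strong bisimilarity, and all processes up to weak mutual simulation. They also rule out basic, success-sensitive encodings, and parallel-preserving encodings correct up to strong bisimilarity. Both impossibility results constrain the syntax of the encoding and depend on that of CCSK. They leave general criteria for encodability as an open problem, and ask what joins in the target would achieve.

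Some requirement beyond interleaving correctness is needed, since otherwise a finite process can be replaced by its sequential state graph. We use the semantic requirement on which causal consistency is built: *independent steps must stay independent*. Under this requirement we solve the problem. Our contributions are as follows.

- **An exact criterion** (Theorem 5.5). A reversible process has a causality-preserving encoding in the π-calculus if and only if it has no *visible M*, that is, no visible undo step in conflict with two independent steps. If it has one, no target whose visible steps are performed by single threads can encode it.
- **A general encoding** (Theorem 5.4). One construction handles every source calculus, whatever its synchronisation arity, choice or mobility. It is always correct up to branching bisimilarity, and it preserves causality exactly whenever that is possible. For CCSK we also give a compositional version without matching (Theorem 6.1).
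- **The cost of undoing a fork** (Theorem 4.2, Corollary 4.3). The loops and the unbounded state of our encodings are unavoidable, already for $\tau.(b\mid c\mid d)$. We find the exact join arity at which the loops can be removed.
- **The need for mobility** (Theorem 4.4). Some CCSK process is encodable in the π-calculus but not in CCS, even with keys erased from the labels.

The separation results are about individual target processes. They do not assume that an encoding is compositional, or even computable.

**Structure of the paper.** Sections 2 and 3 introduce sources and targets. Section 4 gives the separation results. Section 5 gives the general encoding and the criterion, and Section 6 the compositional encoding. Section 7 covers related work and concludes. Proofs are in the appendices.

## 2 Reversible calculi: syntax and operational semantics

Fix an infinite set of names, finitely many of which are *constants*.

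**Definition 2.1 (Rule calculus).** A *rule calculus* has finitely many symbols, each with an arity. A *thread* $A(\tilde a)$ is a symbol applied to names, and a *configuration* is a finite multiset of threads. There are finitely many rules

$$r:\quad A_1(\tilde x_1)\mid\dots\mid A_m(\tilde x_m)\ \xrightarrow{\ \mu\ }\ \nu\tilde z.\big(B_1(\tilde y_1)\mid\dots\mid B_n(\tilde y_n)\big)\qquad(m\ge1,\ n\ge0).$$

Arguments are constants or variables, possibly repeated. Each variable on the right occurs on the left or in $\tilde z$. The label $\mu$ is either $\tau$ or a visible action $\alpha$, and in the latter case $m=1$. A *step* replaces an instance of the left side by the corresponding right side, with fresh names for $\tilde z$.

This format covers the reductions of CCS and of the π-calculus, with mixed choice, matching, polyadic synchronisation or joins. It also covers finite Petri nets with silent transitions. We add reversibility following Lanese and Medić [6].

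**Definition 2.2 (Reversible extension).** Give each thread a *tag* as an extra argument, written $p{:}A(\tilde a)$. For each rule $r$, whose left side has variables $\tilde x$, add a *memory* symbol $M_r$ and replace $r$ by a forward and a backward rule:

$$\textstyle\prod_i p_i{:}A_i(\tilde x_i)\ \longrightarrow\ \nu k\tilde q\tilde z.\big(\prod_j q_j{:}B_j(\tilde y_j)\mid M_r(k,\tilde p,\tilde q,\tilde x,\tilde z)\big),$$

$$\textstyle\prod_j q_j{:}B_j(\tilde y_j)\mid M_r(k,\tilde p,\tilde q,\tilde x,\tilde z)\ \longrightarrow\ \prod_i p_i{:}A_i(\tilde x_i).$$

The name $k$ is the *key* of the memory, and the threads tagged $q_j$ are its *children*. If $\mu=\tau$, both rules are labelled $\tau$. If $\mu=\alpha$, the forward rule is labelled $\overline\alpha(k)$ and the backward rule is labelled $k$. A *process* is a configuration reachable from one with distinct tags and no memories.

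Memories count as threads. As in [8], keys are observed as channels. We make every visible forward step an output and every visible undo an input. This choice of polarities plays no role in the separation results.

**Example 2.3 (CCSK).** Take a CCS process with guarded choice and guarded recursive definitions. Its threads are its sums, including $\mathbf 0$, with their free names as arguments. There is a rule for each $\tau$-summand, for each visible action of a summand, and for each pair of complementary summands. The actions $a$ and $\overline a$ count as two different visible actions. The reversible extension is CCSK, presented with memories in the style of RCCS (cf. [7]). The CCSK premise that a continuation must be standard before its prefix is undone says that all children are present.

We distinguish different occurrences of the same thread. A *run* is a finite sequence of steps, and fresh names always differ from all names used so far. The *causal order* $<$ of a run is the transitive closure of "$t$ produces a thread that $u$ consumes". We write ${\downarrow}t$ for the set of steps strictly below a step $t$. For a thread $x$, the set ${\downarrow}x$ consists of its producer and the steps below that producer. Thus ${\downarrow}t$ is the union of the sets ${\downarrow}x$ over the threads that $t$ consumes.

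Two enabled steps are *independent* if they consume disjoint sets of threads, and *in conflict* otherwise. Two consecutive steps are independent if they are unordered. These notions apply to forward and backward steps alike, as in [10].

The following facts are immediate from Definition 2.2. The second holds because tags are unique and each is a child tag of at most one memory.

- **(R1)** If all products of a step $g$ are present, then a step $\bar g$ consuming exactly those products is enabled. If $g$ is forward, $\bar g$ restores copies of the threads that $g$ consumed.
- **(R2)** A step in conflict with a different, backward step $t$ is forward and consumes a child of the memory of $t$. That memory cannot be undone immediately afterwards.
- **(R3)** A downward-closed set of steps of a run, in the original order, is a run.

**Definition 2.4 (Visible M).** A process has a *visible M* if, after some run, a visible step is in conflict with two independent steps.

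**Example 2.5.** After $a$, the process $a.(b\mid c)$ can undo $a$, perform $b$ or perform $c$. These three steps form a visible M.

There is no visible M if every prefix on a free name guards a single thread. This includes the top-level fragment of [8]. It also includes all *closed* processes, meaning those without visible actions. For recursion-free CCSK the condition is decidable, as there are finitely many configurations up to renaming.

## 3 Forward calculi: operational semantics and encodings

Our encodings use the polyadic π-calculus with guarded choice, guarded recursion and, in Section 5, matching. Its threads are its sums. A step consumes the one or two threads whose prefixes it fires and produces the threads of their continuations. The resulting order is subject dependency [1]. Our separation results need much less structure.

**Definition 3.1 (Forward system).** A *forward system* starts from a finite set of threads. Each step has a label, consumes a finite non-empty set of threads and produces finitely many. Whether a step can be taken depends only on the threads it consumes, except that a visible step may also require names in its label to be public or fresh.

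Consequently, runs can be *rearranged*. Take a downward-closed set of steps of a run and list it compatibly with $<$. The result is a run, provided its visible steps are an initial segment of the original visible steps, in the same order. If all steps are kept, the two runs have the same continuations.

An encoding must say which of its silent steps stand for silent steps of the source. Those steps and all visible steps are *principal*, and the others are *administrative*. In CCS and the π-calculus we mark some prefixes with $\bullet$. A silent step is then principal if it fires a marked prefix.

**Definition 3.2 (Causal encoding).** A forward system $R$ is a *causal encoding* of a process $P$ if there is a relation $\mathcal R$ between their runs that relates the empty runs and satisfies the following for all $(\sigma,\rho)\in\mathcal R$.

1. The steps of $\sigma$ and the principal steps of $\rho$ have the same sequence of labels.
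2. If $\sigma t$ is a run, then $(\sigma t,\rho\rho')\in\mathcal R$ for some $\rho'$.
3. Let $\rho s$ be a run. If $s$ is administrative, then $(\sigma,\rho s)\in\mathcal R$. If $s$ is principal, then $(\sigma t,\rho s)\in\mathcal R$ for some $t$.
4. The bijection given by clause 1 is an isomorphism of causal orders.

Fresh keys are chosen fresh for both runs. We say that $R$ *preserves independence* if the same holds with clause 4 weakened to:

4′. Consecutive independent steps of $\sigma$ correspond to unordered steps of $\rho$.

Clauses 1–3 define weak bisimilarity with only the administrative steps hidden. Adding clause 4 gives weak history-preserving bisimilarity (cf. [4]). Since silent source steps are matched one for one, the definition is also meaningful for closed processes.

## 4 Separation results

See Appendix A for the proofs of this section.

The first result covers CCS, the π-calculus, its higher-order variants, and their extensions with silent joins of any arity.

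**Theorem 4.1.** *If $P$ has a visible M, then no forward system whose visible steps consume one thread preserves independence for $P$.*

For $a.(b\mid c)$ the reason is as follows. After $b$ has been done and undone, the thread offering to undo $a$ depends on $b$. To perform $c$, the encoding must remove that thread, and so $c$ comes to depend on $b$.

A silent undo may consume two threads, which escapes this argument. There is still a cost. Call a thread *live* if some continuation of the run consumes it.

**Theorem 4.2.** *Suppose that, after a run of $P$, a backward step $t$ and pairwise independent forward steps $u_0,\dots,u_k$ are enabled. Suppose also that, after any one $u_i$, no step with the label of $t$ is enabled. Let $R$ be a causal encoding of $P$ whose principal steps consume at most $k$ threads. Then some run of $R$ extends by an infinite sequence of administrative steps along which the number of live threads is unbounded.*

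With $k=2$, this applies to every causal encoding of the nine-state process $\tau.(b\mid c\mid d)$ in the π-calculus. Larger joins remove the loops at an exact threshold.

**Corollary 4.3.** *Let $f,k\ge1$, and consider the CCSK processes in which each prefix guards at most $f$ threads. All of them have causal encodings with no infinite administrative sequence, and with principal steps consuming at most $k$ threads, if and only if $k\ge2f$.*

We now turn to CCS, with guarded choice and finitely many guarded parametric definitions. CCS cannot transmit keys, so we erase them. Doing and undoing $a$ are then observed as two fixed actions, $a$ and $\underline a$.

**Theorem 4.4.** *Let $P=\nu c.G$, where*

$$G=\tau.(G\mid A),\qquad A=a.A+c.\mathbf 0+\overline c.\mathbf 0 .$$

*With keys erased, $P$ has a causal encoding in the π-calculus but none in CCS.*

## 5 Encoding reversible calculi into the π-calculus

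See Appendix B for the proofs of this section.

The obvious protocol for a step is to collect its threads and hand them back if the attempt fails. This creates dependencies, because the collector depends on every thread it has seen. We therefore let a different process cancel the attempt, one that has seen none of them.

**Definition 5.1 (General encoding).** Write each forward or backward rule as

$$r:\quad C_1(\tilde x_1)\mid\dots\mid C_m(\tilde x_m)\xrightarrow{\ \lambda\ }\nu\tilde z.\textstyle\prod_j D_j(\tilde y_j),$$

treating tags as ordinary arguments. Take a new channel $g_C$ for each symbol $C$. The encoding is given in Figure 1, with these conventions:

- $E_r$ is the sequence of matches testing that $\tilde u_1,\dots,\tilde u_m$ instantiate the left side of $r$.
- In $K_r$, each variable of the left side is replaced by a corresponding $u$.
- If $\lambda=\overline\alpha(k)$, this prefix binds $k$ in place of the restriction.
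- The list $\tilde n$ contains all free names except the actions and the keys of visible steps recorded in $P$.

$$
\begin{aligned}
[\![P]\!]&=\nu\tilde n.\Big(\textstyle\prod_{x\in P}[\![x]\!]\ \Big|\ \prod_r \mathsf{rec}\,Y.\,\tau.(Y\mid \mathit{Room}_r)\Big)\\
[\![C(\tilde a)]\!]&=\mathsf{rec}\,X.\ g_C(s,w).\big(\overline s\langle\tilde a\rangle\mid w.X\big)\\
\mathit{Room}_r&=\nu\tilde s\tilde w\ell.\Big(\textstyle\prod_i\overline{g_{C_i}}\langle s_i,w_i\rangle\ \Big|\ \overline\ell\ \Big|\ \ell.\prod_i\overline{w_i}\ \Big|\ s_1(\tilde u_1).\cdots.s_m(\tilde u_m).E_r\,F_r\Big)\\
F_r&=\begin{cases}\ell^\bullet.K_r&\text{if }\lambda=\tau\\ \ell.\big(\lambda.K_r+\tau.\prod_i\overline{w_i}\big)&\text{otherwise}\end{cases}\\
K_r&=\nu\tilde z.\textstyle\prod_j[\![D_j(\tilde y_j)]\!]
\end{aligned}
$$

**Figure 1.** Encoding a reversible calculus into the π-calculus.

A *generator* for each rule keeps creating *rooms*. A room has $m$ *tickets*, a *lock* $\overline\ell$, a *canceller* and a *collector*. A thread takes a ticket, reports its arguments, and waits for a *release* $\overline{w_i}$. The canceller and the collector compete for the lock. If the collector wins, it performs the step when the step is silent. When the step is visible, the collector offers it and may later withdraw the offer.

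**Example 5.2.** After the first step of $\tau.(b\mid c)$, the memory and both children may enter a room for the undo. The collector then depends on all earlier occurrences of $b$ and $c$. The canceller has an empty past, so it can release both children without making either depend on the other.

For $a.(b\mid c)$, the collector may instead have to withdraw an offer. That release does carry the pasts of both children.

### 5.1 Correctness

Withdrawal is thus the only possible source of new dependencies. The next lemma shows that it is harmless in the absence of a visible M. Its proof is where reversibility is essential.

**Lemma 5.3.** *Let $P$ have no visible M, and let a visible step $t$ be enabled after a run $\sigma$. If $\sigma\sigma'u$ is a run and $u$ consumes one of the threads of $t$, then ${\downarrow}t\subseteq{\downarrow}u$.*

**Theorem 5.4.** *Every process $P$ is branching bisimilar to $[\![P]\!]$, with only administrative steps hidden. If $P$ has no visible M, then $[\![P]\!]$ is a causal encoding of $P$.*

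Together with Theorem 4.1 this gives the main result.

**Theorem 5.5 (Encodability criterion).** *For a process $P$ of the reversible extension of any rule calculus, the following are equivalent.*

1. *$P$ has no visible M.*
2. *$P$ has a causal encoding in the π-calculus with matching.*
3. *Some forward system whose visible steps consume one thread preserves independence for $P$.*

If all rules are silent, Figure 1 uses neither choice nor output continuations. Every closed reversible system therefore has a causal encoding in the choice-free asynchronous π-calculus with matching. Lemma 5.3 is not needed in this case, so the same holds for forward-only rule calculi with silent rules.

**Remark 5.6.** Higher-order calculi need countably many symbols and rules. Theorem 5.5 extends to them if the target may have countably many definitions. Use a single ticket channel, and one generator that lists every rule infinitely often. A thread reports on $s$ the index of its symbol in unary, followed by its arguments, and the collector checks the report by matching. The proofs are otherwise unchanged.

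## 6 A compositional encoding of CCSK

Figure 1 places the rules in a global context. For CCSK we can dispense with both this context and matching. Forward steps use the communication of the target directly, and each executed prefix generates the rooms for its own undo. See Appendix C for the proof.

Each name $a$ becomes three names: $a$ for synchronisation, and $a^+,a^-$ for the visible actions $a,\overline a$. The translation $[\![P]\!]_p$ of a standard term receives tickets on a *port* $p$. Recursive definitions are translated clause by clause, with the port as an extra parameter. At top level we restrict the port and all synchronisation names.

$$
\begin{aligned}
[\![\nu a.P]\!]_p&=\nu a\,a^+a^-.[\![P]\!]_p\\
[\![P\mid Q]\!]_p&=\nu qr.\big([\![P]\!]_q\mid[\![Q]\!]_r\mid \mathit{Split}(p,q,r)\big)\\
[\![\textstyle\sum_i\mu_i.P_i]\!]_p&=\mathsf{rec}\,X.\big(p(s,w).(\overline s\mid w.X)+\textstyle\sum_i[\![\mu_i.P_i]\!]^X\big)\\
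[\![\tau.P]\!]^X&=\tau^\bullet.\nu q.\big([\![P]\!]_q\mid \mathit{Undo}(q,\ \ell^\bullet.X)\big)\\
[\![a.P]\!]^X&=a^\bullet(r,u).\big([\![P]\!]_r\mid u.X\big)+V(a^+,P,X)\\
[\![\overline a.P]\!]^X&=\overline a(r,u).\nu oq.\big([\![P]\!]_q\mid \mathit{Split}(o,q,r)\mid \mathit{Undo}(o,\ \ell^\bullet.(X\mid\overline u))\big)+V(a^-,P,X)\\
V(\alpha,P,X)&=\overline\alpha(k).\nu q.\big([\![P]\!]_q\mid \mathit{Undo}(q,\ \ell.(k.X+\tau.\overline w))\big)\\
\mathit{Undo}(q,F)&=\mathsf{rec}\,Y.\,\tau.\big(Y\mid\nu sw\ell.(\overline q\langle s,w\rangle\mid\overline\ell\mid\ell.\overline w\mid s.F)\big)\\
\mathit{Split}(p,q,r)&=\mathsf{rec}\,Y.\,p(s,w).\big(Y\mid\nu s_1w_1s_2w_2.(\overline q\langle s_1,w_1\rangle\mid\overline r\langle s_2,w_2\rangle\mid s_1.s_2.\overline s\mid w.(\overline{w_1}\mid\overline{w_2}))\big)
\end{aligned}
$$

**Figure 2.** Compositional encoding of CCSK. The prefixes $\overline a(r,u)$ and $\overline\alpha(k)$ send fresh names, and $\mathit{Undo}$ binds $w$ and $\ell$ in $F$.

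### 6.1 Correctness

**Theorem 6.1.** *Both statements of Theorem 5.4 hold for the encoding in Figure 2, for every standard CCSK process, with or without recursion.*

For standard CCSK processes, Theorem 5.5 therefore holds without matching. This is consistent with the separation theorem of [8], which requires compositionality also for prefixes that have already been executed.

## 7 Related work and conclusion

**Related work.** The closest work is [8]. We take from it the observation of keys as channels and the idea of gathering a signal from each child before an undo. In its weak encoding such a signal cannot be revoked. Ours can, which yields branching bisimilarity. An earlier encoding of a reversible higher-order calculus [9] uses a target with joins and abstractions, and is correct up to a weak barbed bisimilarity.

The pattern M is due to van Glabbeek, Goltz and Schicke [5], and was brought to process calculi in [15]. Schicke, Peters and Goltz [18] show that a repeated M has no causality-preserving implementation as a finite safe distributed net. Their infinite implementation chooses the whole run in advance. Our use of repeated doing and undoing follows their example, and the proof of Theorem 4.2 develops their analysis of tokens that depend on no visible step. Theorem 4.1 also excludes infinite implementations, since there the centre of the M consumes a single thread.

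Peters, Schicke and Nestmann [16] prove that compositional, divergence-reflecting encodings of mixed choice must add dependencies. Figure 1 preserves both causality and branching, at the price of divergence. Revocable requests and proofs by decoding go back to Nestmann and Pierce [13]. Multiway synchronisation is encoded in [14, 19], and a hierarchy of joins for uniform, distributed encodings is established in [11]. Earlier separations of the π-calculus from CCS, such as [3, 12], assume compositionality. Theorem 4.4 does not.

**Conclusion.** For the reversible extensions of rule calculi, a single pattern decides whether a process can be compiled into the π-calculus with its causality intact. When the pattern is absent, compilation is possible, but in general it needs name passing, administrative loops and unbounded state.

Three limits remain. Our encodings preserve the possibility of each step, but give no progress guarantee under an arbitrary scheduler. Visible actions carry only keys, so labelled reversible π-calculi with scope extrusion are not covered. Finally, Corollary 4.3 gives the exact threshold for classes of processes, and a process-by-process criterion for loop-free encodability is still open.

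## References

1. M. Boreale, D. Sangiorgi. A fully abstract semantics for causality in the π-calculus. *Acta Informatica* 35, 1998.
2. V. Danos, J. Krivine. Reversible communicating systems. CONCUR 2004.
3. R. van Glabbeek. Comparing the expressiveness of the π-calculus and CCS. arXiv:2203.11519.
4. R. van Glabbeek, U. Goltz. Refinement of actions and equivalence notions for concurrent systems. *Acta Informatica* 37, 2001.
5. R. van Glabbeek, U. Goltz, J.-W. Schicke. On synchronous and asynchronous interaction in distributed systems. MFCS 2008.
6. I. Lanese, D. Medić. A general approach to derive uncontrolled reversible semantics. CONCUR 2020.
7. I. Lanese, D. Medić, C. A. Mezzina. Static versus dynamic reversibility in CCS. *Acta Informatica* 58, 2021.
8. I. Lanese, C. A. Mezzina, I. Phillips, I. Ulidowski, S. Yuen. On the encodability of reversible process calculi. CONCUR 2026.
9. I. Lanese, C. A. Mezzina, J.-B. Stefani. Reversibility in the higher-order π-calculus. *Theoretical Computer Science* 625, 2016.
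10. I. Lanese, I. Phillips, I. Ulidowski. An axiomatic theory for reversible computation. *ACM Transactions on Computational Logic* 25, 2024.
11. C. Laneve, A. Vitale. The expressive power of synchronizations. LICS 2010.
12. C. Palamidessi. Comparing the expressive power of the synchronous and asynchronous π-calculi. *Mathematical Structures in Computer Science* 13, 2003.
13. U. Nestmann, B. C. Pierce. Decoding choice encodings. *Information and Computation* 163, 2000.
14. J. Parrow, P. Sjödin. Multiway synchronization verified with coupled simulation. CONCUR 1992.
15. K. Peters, U. Nestmann, U. Goltz. On distributability in process calculi. ESOP 2013.
16. K. Peters, J.-W. Schicke, U. Nestmann. Synchrony vs causality in the asynchronous pi-calculus. EXPRESS 2011.
17. I. Phillips, I. Ulidowski. Reversing algebraic process calculi. *Journal of Logic and Algebraic Programming* 73, 2007.
18. J.-W. Schicke, K. Peters, U. Goltz. Synchrony vs. causality in asynchronous Petri nets. EXPRESS 2011.
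19. M. Hatzel, C. Wagner, K. Peters, U. Nestmann. Encoding CSP into CCS. arXiv:1508.01127.

## A Omitted proofs for Section 4

Let $\mathcal R$ satisfy clauses 1–3 of Definition 3.2. Every run on either side is then related to some run on the other.

Let $\lambda$ be $\tau$ or a key. A target run *offers* $\lambda$ if, after some administrative steps, it enables a principal step labelled $\lambda$. By clauses 1–3:

$$\text{if }(\sigma,\rho)\in\mathcal R,\text{ then }\rho\text{ offers }\lambda\text{ iff }\sigma\text{ enables a step labelled }\lambda.\tag{$*$}$$

**Lemma A.1.** *Let $(\sigma,\rho)$ and $(\sigma u,\rho\rho')$ be in $\mathcal R$, and let $u'$ be the principal step of $\rho'$. Suppose that a principal step $s$ labelled $\lambda$ is enabled after $\rho$, and that no step labelled $\lambda$ is enabled after $\sigma u$. Then a step of $\rho'$ that is $\le u'$ consumes a thread of $s$.*

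*Proof.* Rearrange $\rho'$ as $\rho_0\rho_1$, where $\rho_0$ consists of its steps that are $\le u'$. All steps of $\rho_1$ are administrative. By clause 3, the runs $\rho\rho_0$ and $\rho\rho_0\rho_1$ are related to a common source run. By $(*)$, either both offer $\lambda$ or neither does.

The second run has the same continuations as $\rho\rho'$, which does not offer $\lambda$. Hence $s$ is not enabled after $\rho\rho_0$. So $\rho_0$ has consumed one of its threads. ∎

### A.1 Proof of Theorem 4.1

Let a visible step $t$ be in conflict with independent steps $u_1,u_2$ after $\sigma$. Then $t$ consumes at least two threads, so it is backward and is labelled by a key $k$. By (R2), $u_1$ and $u_2$ are forward, and each disables the label $k$. By (R1), the run $\sigma u_1\bar u_1$ ends in the same configuration as $\sigma$.

Suppose that $\mathcal R$ satisfies clauses 1–3 and 4′. Choose $\rho_1$ related to $\sigma u_1$, and $\rho_1\rho_2$ related to $\sigma u_1\bar u_1$. By $(*)$ and clause 3, we may extend $\rho_2$ so that a step $s$ labelled $k$ is enabled. Let $y$ be the only thread of $s$, and let $g$ be the principal step of $\rho_2$.

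We claim that $g\in{\downarrow}y$. Otherwise the steps of $\rho_2$ in ${\downarrow}y$ are all administrative and can be performed directly after $\rho_1$. They enable $s$, since $k$ is already public. Then $\rho_1$ offers $k$, contrary to $(*)$.

Now let the source perform $u_2$, answered by a sequence with principal step $u_2'$. By Lemma A.1, a step $\le u_2'$ consumes $y$. Hence $g<u_2'$. But $\bar u_1$ and $u_2$ are consecutive and independent, contradicting clause 4′. ∎

### A.2 Proof of Theorem 4.2

Let $\sigma$ be the given run, and choose a related run $\rho_0$. Call a later target step *tainted* if it is equal to or above a principal step occurring after $\rho_0$. A thread is tainted if its producer is.

We extend the two runs in rounds. In each round the source does and undoes a copy of some $u_i$, and so returns to the same configuration. A new copy of $u_i$ is above no copy of $u_j$ or $\bar u_j$ from these rounds when $j\ne i$.

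At the start of a round, use $(*)$ to perform administrative steps until a principal step $s$ with the label of $t$ is enabled. For each $i$, consider an answer to $u_i$ from this point, with principal step $u_i'$. By Lemma A.1, each of these $k+1$ answers consumes a thread of $s$ at or below its principal step. As $s$ has at most $k$ threads, some thread $y$ is consumed in this way for two indices $i\ne j$.

By clause 4, a principal step in ${\downarrow}y$ occurring after $\rho_0$ would have to belong both to a round with index $i$ and to a round with index $j$. So $y$ is untainted.

Continue with the answer to $u_i$. It contains a causal chain from the consumer of $y$ to the tainted step $u_i'$. The first tainted step on that chain consumes an untainted thread, which we call the *witness* of the round. Finish the round by answering $\bar u_i$.

Witnesses of different rounds are distinct. Delete the tainted steps from the first $n$ rounds. This leaves a run consisting of $\rho_0$ followed by administrative steps. All $n$ witnesses are present at its end. They are live, because the deleted steps can be appended.

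These runs extend one another as $n$ grows. Their numbers of live threads are unbounded, so together they form an infinite sequence. ∎

### A.3 Proof of Corollary 4.3

For $k<2f$, apply Theorem 4.2 after the synchronisation in

$$\nu a.\big(a.(b_1\mid\dots\mid b_f)\mid\overline a.(b_{f+1}\mid\dots\mid b_{2f})\big).$$

For $k\ge2f$, observe that a forward step consumes at most two threads and has between $1$ and $2f$ children. Let each child also record the key of its memory, the rule used and its own position. Keep the forward rules, and replace each backward rule by two rules:

- A principal rule, with the original label, joins the children with a common key $\kappa$ and produces $W(\kappa)$.
- An administrative rule joins $W(\kappa)$ with the memory and restores the threads recorded there.

Read a pending $W(\kappa)$ together with its memory as those restored threads. This gives clauses 1–3. Clause 4 holds because the past of a memory is contained in the past of each child. Every administrative step removes a $W$, so administrative sequences are finite. ∎

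### A.4 Proof of Theorem 4.4

The only visible prefix guards a single thread, so $P$ has no visible M. The proof of Theorem 5.4 does not depend on which prefixes represent the visible labels. It therefore gives a causal encoding in the π-calculus with keys erased.

Suppose that a CCS process $R$ is a causal encoding of $P$.

**Pairings are observable.** An *agent* is the succession of threads arising from one spawned copy of $A$. Its *height* is the number of its $a$-steps that have not been undone. Two agents are *paired* if they have synchronised on $c$ and have not undone that step.

Let $h(C)$ be the greatest number of consecutive $\underline a$-steps from a configuration $C$. It is the total height of the unpaired agents. A silent step can increase $h$ only by undoing a pairing, and the increase is the total height of that pair. So the set $\Delta(C)$ of positive total heights of pairs is invariant under strong bisimilarity.

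By clauses 1–3, two source runs related to runs of $R$ with the same final term end in strongly bisimilar configurations. They therefore have the same $\Delta$.

**A narrow cut.** Choose $w\ge1$ bounding the number of free names of any thread of $R$, the number of initial threads, and the number of threads released by one prefix. Put $n=24w+2$ and $N=(w+1)n$.

Let the source spawn $N$ agents and then raise agent $i$ to height $2^i$. In a related target run, let $e_i$ match the last $a$-step of agent $i$. Call $e_i$ its *top*, and let $p_i$ be the single thread that $e_i$ consumes.

The *parent* of a target thread is the thread whose prefix released it. This makes the threads a forest, with at most $w$ roots and at most $w$ children per node. Choose a thread $v$ whose subtree $D$ contains at least $n$ of the $p_i$, while no subtree of a child of $v$ does. Then $D$ contains at most $1+w(n-1)\le wn$ of them, so at least $n$ lie outside $D$. We also count future descendants of $v$ as members of $D$.

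CCS transmits no names. Hence any name shared by a thread in $D$ and a thread outside $D$ is free in $v$, and there are at most $w$ such names.

Choose $n$ disjoint pairs $(x_r,y_r)$ of agents with $p_{x_r}\in D$ and $p_{y_r}\notin D$. Let the source synchronise each pair, and let $s_r$ be the matching principal step. By clause 4, $s_r$ is above the two tops of pair $r$ and above no other top.

**Almost every pair communicates across the cut.** Choose chains of directly dependent steps from $e_{x_r}$ and from $e_{y_r}$ to $s_r$. Truncate both at their first common step $j_r$. The *links* of such a chain are the thread $p_i$ followed by the threads connecting its successive steps. The two last links are distinct, and both are consumed by $j_r$.

The thread $v$ can be a non-initial link for at most one pair. Indeed, it would then be above a top of that pair and would be consumed at or below its $s_r$. Discard that pair.

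For each remaining pair, the two chains start on opposite sides of the cut. So one of the following holds.

- **(a)** The step $j_r$ is a communication between links on opposite sides.
- **(b)** A step before $j_r$ on one chain consumes a link $z_r$ and produces the next link $z_r'$ on the opposite side. Since $z_r'\ne v$, its parent is on the same side as $z_r'$. The step is thus a communication between $z_r$ and that parent.

Choose such a communication $q_r$. Its *type* records:

- its channel, which is free in $v$;
- which of its two prefixes are marked;
- whether it is $j_r$, lies earlier on the $x$-chain, or lies earlier on the $y$-chain;
- whether $z_r$, or in case (a) the last $x$-link, is the sender.

There are at most $24w$ types and at least $24w+1$ remaining pairs. So two of these communications, say $q_1$ and $q_2$, have the same type.

**Exchanging partners.** The steps $q_1$ and $q_2$ are distinct and unordered, since each $q_r$ is above a top of pair $r$ and satisfies $q_r\le s_r$. Neither is below a principal step preceding the pairings, since the tops are maximal among those steps.

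Rearrange the run so that all steps not equal to or above $q_1$ or $q_2$ come first. Now let the sender of each communication synchronise with the receiver of the other. The same threads are released, because no data are exchanged. The remaining steps can therefore be performed as before.

The resulting run $\rho^*$ has the same final term and the same sequence of principal labels. The order on the principal steps preceding the pairings is unchanged. We claim that some principal step of $\rho^*$ is above tops from both pair 1 and pair 2.

In case (a), each new communication consumes an $x$-link of one pair and a $y$-link of the other. If $q_2=s_2$, the new communications are principal. Otherwise $s_2$ is above one of them.

In case (b), the step producing $z_2'$ now consumes $z_1$, so $s_2$ is above a top of pair 1. The other chain of pair 2 contains neither $q_1$ nor $q_2$. Hence $s_2$ is still above a top of pair 2. This proves the claim.

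**Contradiction.** Take a source run related to $\rho^*$. It has $N$ silent steps, then $a$-steps forming mutually unordered chains of lengths $2^1,\dots,2^N$, and then $n$ silent steps.

In the middle phase, two $a$-steps are ordered exactly when they belong to the same agent. After that phase there are therefore $N$ unpaired agents of those heights, and any other agent has height zero.

The final configuration has the same $\Delta$ as the original one. By uniqueness of binary expansions, it contains the same $n$ pairs, with agents identified by their heights. The last $n$ steps must be exactly these pairings. Each is above the tops of its own pair only. By clause 4, this contradicts the claim. ∎

## B Omitted proofs for Section 5

### B.1 Proof of Lemma 5.3

By (R3), delete from $\sigma'$ the steps not below $u$. The first step of $\sigma'u$ that consumes a thread of $t$ is then $\le u$, so it suffices to prove the inclusion for that step. We may thus assume that $t$ and $u$ are both enabled after $\sigma\sigma'$.

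Keep only the steps in ${\downarrow}t\cup{\downarrow}u$. By (R3) they form a run, and it still enables $t$ and $u$.

Suppose that ${\downarrow}t\not\subseteq{\downarrow}u$, and choose $g$ maximal in ${\downarrow}t\setminus{\downarrow}u$. Any kept step above $g$ would also lie in this set, so there is none. All products of $g$ are therefore present, and $\bar g$ is enabled by (R1).

Since $g$ is maximal in ${\downarrow}t$, the step $t$ consumes a product of $g$. Since $g\notin{\downarrow}u$, the step $u$ consumes none. Thus $\bar g$ and $u$ are independent, and both are in conflict with $t$. This is a visible M, a contradiction. ∎

### B.2 Proof of Theorem 5.4

**Rooms.** A room is in one of four states:

- *open*, while its lock is present;
- *offering*, while its visible choice is present;
- *committed*, once its principal step has occurred;
- *cancelled*, once its canceller has taken the lock or its offer has been withdrawn.

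The channels $s_i,w_i,\ell$ are private, and there is only one lock and one ticket for each $i$. This gives two invariants.

- **(I1)** Releases are issued only when a room is cancelled. One is then available for each ticket holder, including a holder that arrives later.
- **(I2)** When the collector takes the lock, all tickets have been taken and no holder has been released. The holders form an instance of the left side of the rule. They stay waiting for as long as the room is offering or committed.

**Decoding.** A *representative* of a source thread $x$ is either an idle term $[\![x]\!]$ or a term $w_i.[\![x]\!]$ waiting in an uncommitted room.

Administrative steps preserve the multiset of represented threads. By (I2), a principal step changes that multiset exactly as the corresponding source step does, and has the same label. There are no other visible steps. Each target run $\rho$ thus determines a source run $\sigma$, with one representative for each present source thread. Relate $\sigma$ to $\rho$. Clauses 1 and 3 follow.

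For clause 2, let $t$ be enabled after $\sigma$. If a representative of one of its threads is waiting, cancel its room if necessary and release it, using (I1). Then generate a new room for the rule, give its tickets to these representatives, and run the collector. Every step before the principal one leaves $\sigma$ unchanged. The relation is therefore a branching bisimulation.

**Causality.** Assume that there is no visible M. The *past* of a target thread $y$ is the set of principal steps in ${\downarrow}y$, identified with steps of $\sigma$.

For a present source thread $x$, let $\mathrm{Safe}(x)$ be the set of steps of $\sigma$ that are below every step consuming $x$ in any extension of $\sigma$. It contains ${\downarrow}x$, and it does not shrink while $x$ remains present.

Generators, tickets, locks, cancellers and newly created collectors have empty pasts. So do releases issued by cancellers. We prove clause 4 by induction on $\rho$, together with a third invariant.

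- **(I3)** The past of the representative of $x$ lies between ${\downarrow}x$ and $\mathrm{Safe}(x)$. A release available to a waiting representative of $x$ has its past inside $\mathrm{Safe}(x)$.

Taking a ticket does not change the past of a representative, and its report has that same past. Receiving a release preserves (I3).

Suppose that a collector takes its lock, and let $t$ be the source step given by (I2). The past of the collector is the union of the pasts of the ticket holders. This union contains ${\downarrow}t$ by (I3). It is also contained in ${\downarrow}t$, since $\mathrm{Safe}(x)\subseteq{\downarrow}t$ for each thread $x$ of $t$. So it equals ${\downarrow}t$.

If the room commits, the principal steps below the new step are exactly ${\downarrow}t$, which preserves clause 4. Each new representative has past ${\downarrow}t\cup\{t\}$, which preserves (I3).

If the offer is withdrawn, the releases have past ${\downarrow}t$. At that moment $t$ is visible and still enabled, by (I2). Lemma 5.3 gives ${\downarrow}t\subseteq\mathrm{Safe}(x)$ for every holder $x$. Again (I3) is preserved. ∎

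### B.3 Proof of Theorem 5.5

Statement 1 implies statement 2 by Theorem 5.4. Statement 2 implies statement 3 because a visible π-calculus step consumes one thread and clause 4 implies clause 4′. Statement 3 implies statement 1 by Theorem 4.1. ∎

## C Omitted proof for Section 6

We prove Theorem 6.1 by adapting Appendix B.2.

**Representatives.** The port of a translated sum plays the role of its tag. It is created with the continuation containing that sum, and it is restored by $X$. The memory of a forward step $g$ is represented by the $\mathit{Undo}$ generator that $g$ creates, until one of the rooms of that generator commits.

After a synchronisation has been undone, the pair $u.X\mid\overline u$ also counts as a representative of the receiver. We give it the past of $\overline u$, which contains the past of $u.X$. One administrative step makes this representative idle without changing its past.

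**Rooms.** The $\mathit{Split}$ terms below a generator form a binary tree whose leaves are the ports of the children of its memory. There is at least one leaf, since $\mathbf 0$ is a thread. Induction on this tree shows three facts:

- Each room can issue one ticket to each leaf.
- Its collector receives $\overline s$ only after all these tickets have been taken.
- A release $\overline w$ can reach every ticket holder by administrative steps.

Thus (I1) and (I2) hold, with the children as holders and with releases relayed through the tree.

When a room commits, the representatives of all the children wait there for ever. Any other uncancelled room of the same generator has no holder at that moment, because it has released nobody. It can never acquire one. A memory is therefore undone at most once.

Forward steps occur directly between idle representatives, or from a single one. They are exactly the forward steps of the represented threads. The decoding argument of Appendix B.2 now applies unchanged.

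**Causality.** The generator created by $g$ has past ${\downarrow}g\cup\{g\}$. So do its tickets, its locks, its $\mathit{Split}$ servers and the releases originating from its cancellers. This set is the past of the memory, and it is contained in ${\downarrow}x$ for every child $x$. Receiving these messages therefore preserves (I3).

The relays $s_1.s_2.\overline s$ are separate threads from both the servers and the release relays. They pass the pasts of the holders only towards the collector. A collector that takes its lock hence has past exactly ${\downarrow}t$, where $t$ is the undo. Commitment and withdrawal are handled as before.

Finally, a forward step $t$ inherits the union of the pasts of its one or two representatives. By (I3) this union is ${\downarrow}t$. Clause 4 and (I3) are preserved in every case. ∎
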